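\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SO}{\mathrm{SO}}

\title{Obstructing Lie's third theorem for $L_\infty$ algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local integration of Lie algebroids is functorial, and it works over complex
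manifolds. We show that both properties fail for Lie $n$-algebroids with
$n\ge2$. In particular, we construct an exact holomorphic Courant algebroid on a
projective manifold that has no finite-dimensional holomorphic integration, not
even a local one. The same obstruction shows that the diagonal of a smooth
complex quadric is cut out by a section of a vector bundle only in dimensions
$1$, $2$ and $4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lie $n$-groupoid is a simplicial manifold whose horns can be filled, uniquely
above dimension $n$. Differentiation turns it into a Lie $n$-algebroid, that is,
an N-manifold of degree $n$ with a homological vector field. Courant algebroids
are the best known examples with $n=2$ \cite{Roy}. Their holomorphic versions
arise from generalized K\"ahler structures \cite{Gua}.

One would like to reverse differentiation, at least near the units:
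\[
\xymatrix@C=7pc{
\fbox{local Lie $n$-groupoids}\ar@<.7ex>[r]^{\cT}&
\fbox{Lie $n$-algebroids}\ar@<.7ex>@{-->}[l]^{?}}
\]
For $n=1$ the dashed arrow exists and is a {\bf functor} \cite{CF,CMS}. The
theory also extends to {\bf complex geometry}: Laurent-Gengoux, Sti\'enon and Xu
proved that a holomorphic Lie algebroid is integrable exactly when its underlying
real Lie algebroid is \cite{LSX}. This article decides whether these two facts
persist for $n\ge2$.

The integration problem for Courant algebroids goes back to Liu, Weinstein and Xu
\cite{LWX}. Finite-dimensional solutions for the standard Courant algebroid, and
for smooth exact ones, were found by Li-Bland--\v Severa, Mehta--Tang and
Sheng--Zhu \cite{LBS,MT,SZ}. For general Lie $n$-algebroids, \v Severa and
\v Sira\v n \cite{SS} built local Lie $n$-groupoids over coordinate patches.
These glue, and depend on morphisms, up to coherent homotopy. Cabrera and del Hoyo
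\cite{CdH} list finite-dimensional integration among the open problems of the
subject, and single out Courant algebroids.

Over a point the picture is similar. Henriques' integration \cite{Hen} is
functorial but infinite-dimensional. The finite-dimensional one of Rogers and
Wolfson \cite{RW} depends on choices. Getzler's model for nilpotent algebras
\cite{Get} is functorial for strict morphisms, and Robert-Nicoud and Vallette
\cite{RNV} extended this to a modified class of $\infty$-morphisms.

We show that these defects cannot be removed. An \emph{integration} of $\cM$ will
always mean a finite-dimensional local Lie $\infty$-groupoid $X_\bullet$ with
$\cT(X_\bullet)\cong\cM$. No symplectic form is required on it.

\begin{thm}[Theorem \ref{thm:main}, Example \ref{ex:split}]
There is an exact holomorphic Courant algebroid on a projective manifold that has
no holomorphic integration, although its underlying real Courant algebroid
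integrates to a Lie $2$-groupoid.
\end{thm}

The manifold is the product of O'Grady's symplectic sixfold with a curve. The
obstruction already appears on the third-order neighbourhood of the units. Its
smooth counterpart is a failure of naturality.

\begin{thm}[Theorems \ref{thm:sym} and \ref{thm:functor}]
For $m\ge2$, no integration of $T\R^m\oplus T^*\R^m$ carries the action of the
infinitesimal symmetries of this Courant algebroid. There is no integration
functor on Lie $2$-algebroids, and none on nilpotent Lie $3$-algebras with
$L_\infty$-morphisms.
\end{thm}

These statements concern integration up to isomorphism, over the given base, as
in the case $n=1$. They do not exclude integration up to weak equivalence, or
non-natural smooth integration.

We take the description of $\cT$ from Li, Ryvkin, Wessel and Zhu \cite{LRWZ}.
Following \v Severa \cite{Sev}, they differentiate $X_\bullet$ by mapping into it
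the pair groupoid of the odd line $D$, a simplicial ``fat point''. Their key idea
is to build a map out of $D^k$ one top coefficient at a time. This gives a tower
of affine bundles, which they split with connections. On a complex manifold such
towers survive but need not split. Our invariants come from the $3$-jet of $X_1$
along the units, and can be written as gluing classes of a similar tower.
Maps from $D^2$ to $X_1$ give a cohomology class, and maps from $D^3$ impose a
Jacobi identity on it. For $X_1=M\times M$ this is Kapranov's Lie algebra
$T_M[-1]$ \cite{Kap}; see \cite{CCT} for general embeddings. The new point is
that invariance under a $B$-field forces this Lie algebra to come from an
\emph{associative} algebra.

The same condition bears on a problem in algebraic geometry. A complex manifold
$Y$ has the \emph{diagonal property} if the diagonal is the transverse zero locus
of a section of a vector bundle on $Y\times Y$. Pragacz, Srinivas and Pati
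\cite{PSP} excluded this for quadrics of odd dimension $\ge3$. As far as we know,
the even dimensions $\ge6$ have remained open.

\begin{cor}[Corollary \ref{cor:diag}]
A smooth complex quadric of dimension $n\ge1$ has the diagonal property if and
only if $n\in\{1,2,4\}$.
\end{cor}

\section{Fat points without connections}

All manifolds are finite-dimensional. In the first two subsections they may be
smooth or complex. N-manifolds are treated as sheaves of graded algebras, and in
the complex case they need not be split.

\subsection{The tangent tower}

A {\bf local Lie $\infty$-groupoid} is a simplicial manifold $X_\bullet$ whose
horn projections $p^k_j$ are submersions. By a result of Dorsch, every simplicial
manifold satisfies this near $X_0$ (see \cite[\S2.2]{CdH}). It is a {\bf Lie
$n$-groupoid} if the $p^k_j$ are also surjective, and bijective for $k>n$.

Let $D$ be the odd line, with base point $\star$ and a coordinate $\epsilon$ of
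degree $-1$. Let $D_k=D^{k+1}$ be the nerve of its pair groupoid. The tangent
functor is
\[
\cT(X_\bullet):\ T\longmapsto \hom(T\times D_\bullet,X_\bullet),
\]
where $T$ runs over graded manifolds. Simultaneous translation of the
$\epsilon_i$ generates its homological vector field $Q$ \cite{Sev}.

Every Lie $\infty$-algebroid over $M$ has an {\bf anchored bundle}
$\rho:E\to T_M$. Here $E^*$ is the sheaf of functions of degree one, and
$Qf=\rho^*df$ for $f$ of degree zero.

\begin{pro}[{\cite[\S3]{LRWZ}}]\label{pro:tower}
Let $X_\bullet$ be a local Lie $\infty$-groupoid and put
$E_k=\ker Tp^k_0|_{X_0}$. Then $\cT(X_\bullet)$ is the limit of a natural tower
\[
\cdots\to H^2\to H^1=E_1[1]\to H^0=X_0,
\]
in which $H^k\to H^{k-1}$ is an affine bundle modelled on $E_k[k]$. Its anchored
bundle is $E_1=\ker Td_1|_{X_0}$, with $\rho=Td_0$.
\end{pro}

\begin{proof}
We recall the argument, to make clear that it needs only local coordinates. The
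presheaf $H^k$ records a simplicial map on $\star\times D^k\subset D_k$. By the
purely simplicial reasoning of \cite[\S\S3.1--3.2]{LRWZ}, $\cT=\lim H^k$.
Moreover, a lift of a $T$-point of $H^{k-1}$ is a map $T\times D^k\to X_k$ with a
prescribed horn and prescribed restrictions to the loci $\epsilon_1=0$ and
$\epsilon_i=\epsilon_{i+1}$. The simplicial identities make these prescriptions
compatible \cite[\S3.5]{LRWZ}.

Choose coordinates in which $p^k_0$ is a linear projection, and write the map as
$\sum_{I\subset\{1,\dots,k\}}\epsilon_Iv_I$. The key lemma \cite[\S3.3]{LRWZ} is
now linear algebra: compatible restrictions correspond bijectively to families
$(v_I)_{|I|<k}$. The horn fixes the image of the top coefficient, and its
component in $\ker Tp^k_0$ is free. A change of coordinates multiplies the top
coefficient by the Jacobian and adds a function of the others. This is the affine
bundle structure.

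Functions of degree $\le1$ therefore come from $H^1$. If the edge
$(\star,\epsilon)$ is sent to $s_0x+\epsilon v$, then the vertex $\epsilon$ is
sent to $x+\epsilon\,Td_0(v)$. This identifies $\rho$.
\end{proof}

\subsection{Graphs and exact Courant algebroids}

\begin{definition}
A {\bf graph} over $M$ is a manifold $P$ with maps $p,r:P\to M$ and $e:M\to P$
such that $pe=re=\id$. Its {\bf linearization} is the anchored bundle
$(\ker Tp|_{e(M)},Tr)$.
\end{definition}

An {\bf exact Courant algebroid} $E$ is glued from the standard ones
$TU_i\oplus T^*U_i$ by a \v Cech cocycle of closed $2$-forms $B_{ij}$, acting by
$(u,\xi)\mapsto(u,\xi+\iota_uB_{ij})$. Its Lie $2$-algebroid is glued from the
$T^*[2]T[1]U_i$ \cite{Roy}. This has anchored bundle $E$, and local coordinates
of the form
\begin{equation}\label{eq:free}
x^i,\quad Qx^i,\quad \theta^a,\quad Q\theta^a\qquad(\deg x^i=0,\ \deg\theta^a=1).
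\end{equation}

\begin{pro}\label{pro:graph}
An exact Courant algebroid has an integration if and only if its anchored bundle
is the linearization of a graph $P$. If $(p,r):P\to M\times M$ is a surjective
submersion, the integration can be taken to be a Lie $2$-groupoid.
\end{pro}

\begin{proof}
For necessity, take $(P,p,r,e)=(X_1,d_1,d_0,s_0)$ and use Proposition
\ref{pro:tower}.

Conversely, $\rho$ is onto, so after shrinking $P$ we may assume that $(p,r)$ is
a submersion. Let $X_\bullet$ be the $1$-coskeleton of $P$. A $k$-simplex
consists of points $x_0,\dots,x_k$ and, for each $i<j$, a point of $P$ over
$(x_i,x_j)$. The horn projections are $p$ and $r$ for $k=1$, base changes of
$(p,r)$ for $k=2$, and isomorphisms for $k\ge3$.

Near a point of $e(M)$, choose coordinates $(x_0,x_1,w)$ on $P$ with
$e(x)=(x,x,0)$. A simplicial map $T\times D_\bullet\to X_\bullet$ is just a map
of graphs, so it has the form
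\begin{equation}\label{eq:cosk}
x(\epsilon)=x+\epsilon v,\qquad
w(\epsilon_0,\epsilon_1)=(\epsilon_1-\epsilon_0)\theta+\epsilon_0\epsilon_1\psi .
\end{equation}
Translating the $\epsilon_i$ gives $Qx=v$ and $Q\theta=\pm\psi$. Hence
$\cT(X_\bullet)$ also has coordinates \eqref{eq:free}.

If \eqref{eq:free} is a coordinate system for one choice of $\theta$ completing
$Qx$ to a frame of $E^*$, it is so for every such choice. Two Lie $2$-algebroids
of this kind with the same anchored bundle are therefore locally isomorphic, by a
unique isomorphism that is the identity in degrees $\le1$. By uniqueness these
isomorphisms glue.
\end{proof}

\begin{remark}\label{rm:linear}
Let $X_0$ be a point. Apply $\cT$ to the map from $X_\bullet$ to its
$1$-coskeleton and use \eqref{eq:cosk}. This shows that the linear part of $Q$ on
$E_1^*$ is dual to $\pm Td_0:E_2\to E_1$.
\end{remark}

\subsection{Atiyah classes}

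Let $G$ be a holomorphic vector bundle on $M$, with local holomorphic connections
$\nabla_i$. Its Atiyah class \cite{Ati} is
\[
\At(G)=[\nabla_i-\nabla_j]\in H^1(M,\Hom(T_M\otimes G,G)).
\]
It is compatible with pullbacks and direct sums, and satisfies the Leibniz rule
for tensor products. We put $\alpha=\alpha_M=\At(T_M)$. Using the flat
connections of coordinate charts, one sees that $\alpha$ is symmetric.

\begin{notation}
For classes $\mu,\nu$ with values in $\Hom$-bundles, an expression such as
$\mu(x,\nu(y,z))$ denotes the cup product $\mu\cup\nu$, \emph{outer factor
first}, followed by the indicated contraction. The letters only label tensor
slots.
\end{notation}

\begin{lem}\label{lem:atiyah}
We have $\At(G)\cup s=0$ for every $s\in H^q(M,G)$. In particular, every
$\ell\in H^1(M,\Hom(T_M^{\otimes2},T_M))$ satisfies
\begin{equation}\label{eq:der}
\alpha(w,\ell(x,y))+\ell(\alpha(w,x),y)+\ell(x,\alpha(w,y))=0 .
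\end{equation}
\end{lem}

\begin{proof}
Up to sign, $\At(G)\cup-$ is the connecting map of
$0\to T_M^*\otimes G\to J^1G\to G\to0$. Taking $1$-jets splits this as a sequence
of sheaves of vector spaces, so the connecting map vanishes. For \eqref{eq:der},
use the Leibniz rule. Its two minus signs become plus signs when $\alpha$ is moved
past $\ell$, since both classes have degree one.
\end{proof}

\section{Non-integrability in the holomorphic category}

In this section everything is holomorphic. Fix a compact connected curve $C$ of
genus $\ge2$. Choose a cocycle of constants $\eta_{ij}\in\CC$ on a cover
$\{U_i\}$ of $C$ whose class $\eta\in H^1(C,\cO)$ is non-zero. This is possible
because $H^1(C,\CC)\to H^1(C,\cO)$ is onto.

Given a compact symplectic manifold $(S,\omega)$, let $E_\eta$ be the exact
Courant algebroid on $S\times C$ glued by the closed forms $\eta_{ij}\omega$.

\begin{thm}\label{thm:main}
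Suppose that $S$ has dimension six and contains a smooth quadric threefold. Then
$E_\eta$ has no holomorphic integration.
\end{thm}

Such an $S$ exists. O'Grady's sixfold \cite{OG} is a projective symplectic
manifold which resolves a singular moduli space of sheaves. Its fibres over the
$256$ most singular points are smooth quadric threefolds \cite{LS,MRS}.

The proof passes through the following property.

\begin{definition}
A complex manifold $Y$ is {\bf associative} if there is a class
$\ell\in H^1(Y,\Hom(T_Y^{\otimes2},T_Y))$ such that
\begin{align}
\ell(x,y)+\ell(y,x)&=\alpha_Y(x,y),\label{eq:A1}\\
\ell(\ell(x,y),z)+\ell(x,\ell(y,z))&=0.\label{eq:A2}
\end{align}
\end{definition}

With Koszul signs, this says that $\ell$ is an associative product on $T_Y[-1]$
whose commutator is Kapranov's bracket.

We first extract a bracket from any graph (Lemma \ref{lem:bracket}). For $E_\eta$
this bracket restricts to an invariant one on $S$ (Lemma \ref{lem:slice}), which
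makes $S$ associative (Lemma \ref{lem:key}). The quadric inside $S$ is then
associative too (Lemma \ref{lem:lag}), and this is impossible (Lemma
\ref{lem:quadric}).
\[
\xymatrix@C=2.5pc{
\fbox{graph for $E_\eta$}\ar[r]^-{\ref{lem:bracket}}&
\fbox{bracket on $S\times C$}\ar[r]^-{\ref{lem:slice}}&
\fbox{invariant bracket on $S$}\ar[d]^{\ref{lem:key}}\\
\fbox{contradiction}&
\fbox{quadric associative}\ar[l]_-{\ref{lem:quadric}}&
\fbox{$S$ associative}\ar[l]_-{\ref{lem:lag}}}
\]

\subsection{The bracket of a graph}

\begin{definition}
An {\bf Atiyah bracket} on an anchored bundle $(E,\rho)$ over $M$ is a class
$\kappa\in H^1(M,\Hom(S^2E,E))$ such that
\begin{align}
\rho\,\kappa(x,y)&=\alpha_M(\rho x,\rho y),\label{eq:B1}\\
\kappa(x,\kappa(y,z))+\kappa(y,\kappa(z,x))+\kappa(z,\kappa(x,y))&=0.\label{eq:B2}
\end{align}
\end{definition}

\begin{lem}\label{lem:bracket}
The linearization $E$ of a graph $P$ has an Atiyah bracket which is preserved by
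all automorphisms of $P$ over $\id_M$.
\end{lem}

\begin{proof}
The map $p$ is a submersion near $e(M)$. Over small coordinate patches of $M$,
choose fibre-preserving charts $\phi_i$ from a neighbourhood of the zero section
of $E$ to $P$. We take them to send the zero section to $e$, with vertical
derivative the identity. Then
\[
g_{ij}(u):=\phi_i^{-1}\phi_j(u)=u+\tfrac12a_{ij}(u,u)+\tfrac16b_{ij}(u,u,u)+\cdots
\]
with $a_{ij}$ and $b_{ij}$ symmetric.

Consider maps from $D^3$ into the fibres of $p$ that send the base point to
$e(M)$. In a chart, such a map is $\sum_{I\ne\emptyset}u_I$ with
$u_I=\epsilon_Iv_I$. The $u_I$ are even, and a product of $u_I$ and $u_J$ vanishes
when $I$ meets $J$. So $g_{ij}$ fixes $u_1,u_2,u_3$, and it glues the next two
floors of the tower by
\begin{align*}
u_{12}&\mapsto u_{12}+a_{ij}(u_1,u_2)\qquad\text{(likewise for $u_{13},u_{23}$)},\\
u_{123}&\mapsto u_{123}+a_{ij}(u_1,u_{23})+a_{ij}(u_2,u_{13})
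+a_{ij}(u_3,u_{12})+b_{ij}(u_1,u_2,u_3).
\end{align*}
Applying $g_{ik}=g_{ij}g_{jk}$ to $u_1+u_2+u_3$ gives $a_{ik}=a_{ij}+a_{jk}$ and
\[
(b_{ik}-b_{ij}-b_{jk})(u_1,u_2,u_3)=\sum_{\rm cyclic}a_{ij}(u_1,a_{jk}(u_2,u_3)).
\]
Thus $\kappa=[a_{ij}]$ satisfies \eqref{eq:B2}. Changing the charts changes
$a_{ij}$ by a coboundary, so $\kappa$ is preserved by automorphisms.

For the graph $M\times M$, take as charts the exponential maps of the flat
coordinate connections $\nabla_i$. By the geodesic equation, the quadratic terms
of their transition maps are $\nabla_i-\nabla_j$. In our charts the map
$(p,r):P\to M\times M$ reads $u\mapsto\rho u+\frac12c_i(u,u)+\cdots$. It
intertwines the transition maps, so
\[
\rho\,a_{ij}+c_i=c_j+(\nabla_i-\nabla_j)(\rho\,\cdot\,,\rho\,\cdot\,).
\]
This is \eqref{eq:B1}.
\end{proof}

\subsection{From a $B$-field to an associative product}

Let $N$ be the endomorphism $(x,z)\mapsto(0,x)$ of $\CC^2$, and also of
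$T_Y\oplus T_Y$ for a complex manifold $Y$. We anchor $T_Y\oplus T_Y$ by the first
projection. An Atiyah bracket on it is {\bf invariant} if
\begin{equation}\label{eq:inv}
N\kappa(u,v)=\kappa(Nu,v)+\kappa(u,Nv).
\end{equation}
Let $F$ be the rank two bundle on $C$ with transition matrices $1+\eta_{ij}N$. On
$Y\times C$ put
\[
E_Y=(T_Y\boxtimes F)\oplus T_C\oplus T_C^* .
\]
Its anchor is induced by the first projection $F\to\cO$ on the first summand, is
the identity on $T_C$, and is zero on $T_C^*$. If we identify $T_S^*$ with $T_S$
through $\omega$, then $E_S$ is the anchored bundle of $E_\eta$.

\begin{lem}\label{lem:slice}
Let $Y$ be compact. If $E_Y$ has an Atiyah bracket, then $T_Y\oplus T_Y$ has an
invariant one.
\end{lem}

\begin{proof}
Put $E'=T_Y\boxtimes F$. Restrict the bracket to a slice $Y\times\{c\}$, and let
$\kappa'$ be its component $S^2E'\to E'$. By the K\"unneth formula, a class in
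$H^1(Y\times C,A\boxtimes B)$ restricts to an element of
\[
H^1(Y,A)\otimes\operatorname{im}\bigl(H^0(C,B)\to B_c\bigr).
\]

For the components $S^2E'\to T_C$ and $E'\otimes T_C^*\to E'$, the bundle $B$ is
an iterated extension of copies of $T_C$. It has no sections, so these components
vanish on the slice. Now take the component of \eqref{eq:B2} with all inputs and
the output in $E'$. The terms passing through $T_C$ or $T_C^*$ drop out, so
$\kappa'$ satisfies \eqref{eq:B2}. The $T_Y$-component of \eqref{eq:B1} gives
\eqref{eq:B1} for $\kappa'$.

For $\kappa'$ itself, $B=\Hom(F\otimes F,F)$. Its transition matrices are
$\exp(\eta_{ij}\mathcal N)$, where $\mathcal N$ is the nilpotent operator induced
by $N$ through the Leibniz rule. We claim that all sections of such a bundle are
constant vectors in $\ker\mathcal N$. This will give \eqref{eq:inv}.

It is enough to treat the bundle $F_k$ of a Jordan block of size $k$, and the case
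$k=1$ is clear. There is an exact sequence $0\to\cO\to F_k\to F_{k-1}\to0$. By
induction, $H^0(F_{k-1})$ is spanned by its kernel vector. The connecting map
sends this vector to $\pm\eta\ne0$, so $H^0(F_k)=H^0(\cO)$.
\end{proof}

The next lemma is the central step.

\begin{lem}\label{lem:key}
If $T_Y\oplus T_Y$ has an invariant Atiyah bracket $\kappa$, then $Y$ is
associative.
\end{lem}

\begin{proof}
Let $w,x,y,z$ label slots in the first summand. By \eqref{eq:B1}, the first
component of $\kappa(x,y)$ is $\alpha(x,y)$, and that of $\kappa(x,Ny)$ is zero.
So we can define $\ell$ by
\[
\kappa(x,Ny)=N\ell(x,y).
\]
Equation \eqref{eq:inv} on $(x,y)$ gives \eqref{eq:A1}. On $(x,Ny)$ it gives
$\kappa(Nx,Ny)=0$. Hence \eqref{eq:B2} on $(x,y,Nz)$ becomes
\[
\ell(x,\ell(y,z))+\ell(y,\ell(x,z))+\ell(\alpha(x,y),z)=0 .
\]
Write $A(x,y,z)$ for the left side of \eqref{eq:A2}. Substitute \eqref{eq:A1} into
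the last equation and into \eqref{eq:der}. We obtain
\[
A(x,y,z)+A(y,x,z)=0,\qquad A(w,x,y)+A(x,w,y)+A(x,y,w)=0 .
\]
By the first identity, the first two terms of the second one cancel. So $A=0$.
\end{proof}

\subsection{The case of quadrics}

Let $Y\subset\PP^{n+1}$ be a smooth quadric with $n\ge3$. It is homogeneous under
$\SO_{n+2}$ and has an invariant conformal structure $g:S^2T_Y\to\cO(2)$. Thus
$W=T_Y(-1)$ is an $\SO_n$-bundle, with $T_Y=W(1)$ and $T_Y^*=W(-1)$. Let $W_\mu$
be the associated bundle of highest weight $\mu=(\mu_1,\mu_2,\dots)$. For $n=3$
we read $\mu_2=0$.

In degree one, Bott's theorem \cite{Bott} says that
\begin{equation}\label{eq:bott}
H^1(Y,W_\mu(m))\ne0\iff \mu_1-1\ge m+1\ge|\mu_2| .
\end{equation}
In that case $H^1$ is irreducible, with highest weight $(\mu_1-1,m+1,\mu_2,\dots)$
up to duality. Now $\Hom(\Lambda^2T_Y,T_Y)=(\Lambda^2W\otimes W)(-1)$, and
\[
\Lambda^2W\otimes W=\begin{cases}
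W_{(2)}\oplus W\oplus\cO,&n=3,\\
W_{(2,1)}\oplus\Lambda^3W\oplus W,&n\ge5.\end{cases}
\]
For $n\ge5$, every irreducible summand other than the last has $\mu_2\ne0$. So, as
$\SO_{n+2}$-modules,
\begin{equation}\label{eq:H1}
H^1(Y,\Hom(\Lambda^2T_Y,T_Y))=\begin{cases}\CC\oplus\CC^5,&n=3,\\ \CC,&n\ge5,\end{cases}
\end{equation}
where $\CC^5$ is the standard representation.

\begin{lem}\label{lem:quadric}
A smooth quadric of dimension $n=3$ or $n\ge5$ is not associative.
\end{lem}

\begin{proof}
Suppose that \eqref{eq:A1} and \eqref{eq:A2} have a solution $\ell$.

{\bf Step 1: some solution is fixed by $\SO_4\times\SO_{n-2}$.}
The symmetric part of $\ell$ is the invariant class $\alpha/2$. So the solutions
form a closed $\SO_{n+2}$-invariant subset of \eqref{eq:H1}, and for $n\ge5$ we
are done. For $n=3$, write the solution as $(t,v)$. If $v$ is not isotropic, its
stabilizer is an $\SO_4$. If $v$ is isotropic, then $(t,0)$ lies in the closure of
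the orbit, and it is a solution fixed by $\SO_5$.

{\bf Step 2: restriction to a surface.}
Let $\CC^4\oplus\CC^{n-2}$ be the corresponding orthogonal decomposition, and put
$Z=Y\cap\PP(\CC^4)\cong\PP^1\times\PP^1$. The form $g$ gives an equivariant
splitting
\[
T_Y|_Z=L_1\oplus L_2\oplus(\cO(1,1)\otimes\CC^{n-2}),\qquad
L_1=\cO(2,0),\quad L_2=\cO(0,2).
\]
Here $T_Z=L_1\oplus L_2$, and $L_1,L_2$ are isotropic and paired with each other by
$g$. An orthonormal basis of $\CC^{n-2}$ splits the last summand into lines. Let
$L_0\cong\cO(1,1)$ be one of them. We denote the components of $\ell|_Z$ by
$\ell^c_{ab}\in H^1(Z,L_a^{-1}L_b^{-1}L_c)$, and likewise for $\alpha$.

The only possibly non-zero output of $\ell$ on $L_0\otimes L_1$ or $L_1\otimes L_0$
is $L_0$. Indeed:
\begin{itemize}
\item the component in $L_1$ lies in $H^1(\cO(-1,-1))=0$;
\item the component in $L_2$ lies in $H^1(\cO(-3,1))=\CC^2\boxtimes\CC^2$, which has
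no $\SO_4$-invariants;
\item the normal components form an $\SO_{n-2}$-invariant element of
$H^1(L_1^{-1})\otimes\operatorname{End}(\CC^{n-2})$, which is scalar because
$n-2\ne2$.
\end{itemize}
Using \eqref{eq:A1}, the component $L_0\otimes L_1\otimes L_0\to L_1$ of
\eqref{eq:A2} therefore reads
\begin{equation}\label{eq:zero}
0=\ell^1_{00}\cup(\ell^0_{01}+\ell^0_{10})=\tfrac12\,\alpha^1_{00}\cup\alpha^0_{10}.
\end{equation}

{\bf Step 3: this product is not zero.}
The classes $\alpha^0_{10}\in H^1(\cO(-2,0))$ and $\alpha^0_{20}\in H^1(\cO(0,-2))$
are the two components of $\At(L_0)$. Both are non-zero, since $L_0=\cO(1,1)$.
Lemma \ref{lem:atiyah}, applied to the section $g$, gives
\[
g(\alpha(w,x),y)+g(x,\alpha(w,y))=\At(\cO(2))(w)\,g(x,y).
\]
Restrict to $Z$, and take $w,x$ in $L_0$ and $y$ in $L_2$. The right side vanishes.
So $\alpha^1_{00}$ is a non-zero multiple of $\alpha^0_{02}=\alpha^0_{20}$. By the
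K\"unneth formula, the cup product
\[
H^1(\cO(0,-2))\otimes H^1(\cO(-2,0))\to H^2(\cO(-2,-2))
\]
is an isomorphism. This contradicts \eqref{eq:zero}.
\end{proof}

\subsection{End of the proof}

\begin{lem}\label{lem:lag}
Let $Y$ be a smooth quadric threefold in a symplectic sixfold $S$. If $S$ is
associative, then so is $Y$.
\end{lem}

\begin{proof}
Since $Y$ has no holomorphic $2$-forms, it is Lagrangian, with normal bundle
$T_Y^*$. The summands of $T_Y^{\otimes2}$ have $m=2$ and $\mu_1\le2$. Those of
$(T_Y^*)^{\otimes3}$ have $m=-3$. So \eqref{eq:bott} gives
\[
H^1(Y,T_Y^{\otimes2})=0,\qquad H^1(Y,(T_Y^*)^{\otimes3})=0 .
\]
By the first vanishing, $T_S|_Y=T_Y\oplus T_Y^*$. By the second, the component
$T_Y^{\otimes2}\to T_Y^*$ of $\ell|_Y$ is zero. Hence the component
$T_Y^{\otimes2}\to T_Y$ satisfies \eqref{eq:A2}. It satisfies \eqref{eq:A1} because
Atiyah classes are compatible with pullbacks and direct sums.
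\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $E_\eta$ has an integration. By Proposition \ref{pro:graph} and Lemma
\ref{lem:bracket}, $E_S$ has an Atiyah bracket. By Lemmas \ref{lem:slice} and
\ref{lem:key}, $S$ is associative. Lemma \ref{lem:lag} then contradicts Lemma
\ref{lem:quadric}.
\end{proof}

\begin{remark}
Only the $3$-jet of the graph $X_1$ along $X_0$ was used. So $E_\eta$ has no formal
integration either.
\end{remark}

\begin{cor}\label{cor:diag}
A complex manifold with the diagonal property is associative. A smooth quadric of
dimension $n\ge1$ has the diagonal property if and only if $n\in\{1,2,4\}$.
\end{cor}

\begin{proof}
Let $\sigma$ be a section of $V\to Y\times Y$ that cuts out the diagonal $\Delta$
transversally. The total space of $V$ is a graph, with $e$ the zero section over
$\Delta$. The derivative of $\sigma$ in the second variable identifies $V|_\Delta$
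with $T_Y$, so the linearization is $T_Y\oplus T_Y$. Translation by $t\sigma$ is an
automorphism of this graph, with linearization $1+tN$. The bracket of Lemma
\ref{lem:bracket} is therefore invariant, and Lemma \ref{lem:key} applies.

Lemma \ref{lem:quadric} now excludes $n=3$ and $n\ge5$. The remaining quadrics are
$\PP^1$, $\PP^1\times\PP^1$ and $\mathrm{Gr}(2,4)$. The diagonal of a Grassmannian is
cut out by the map from the tautological subbundle on one factor to the tautological
quotient on the other. The property clearly passes to products.
\end{proof}

\section{Non-existence of natural integrations}

In this section everything is smooth.

\subsection{Symmetries of the standard Courant algebroid}

The Lie algebra $\mathfrak a=\mathfrak X(M)\ltimes\Omega^2_{\rm cl}(M)$ acts on
$E=TM\oplus T^*M$ by linear vector fields. A vector field acts by its tangent and
cotangent lifts. A form $B$ acts by the vertical field $(u,\xi)\mapsto(0,\iota_uB)$.

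\begin{thm}\label{thm:sym}
Let $M=\R^m$ with $m\ge2$, and let $P$ be a graph with linearization $E$. Then no
action of $\mathfrak a$ on the germ of $P$, by infinitesimal automorphisms of the
graph, induces the above action on $E$. In particular, this action does not lift to
any integration of $E$.
\end{thm}

\begin{proof}
Suppose that such an action exists. On the fibre $p^{-1}(0)$, choose coordinates
$(u,\xi)$ centred at $e(0)$, with $u=r$, that induce the standard coordinates on
$E_0$. An element $(X,B)$ with $X(0)=0$ acts on this fibre and fixes the origin. Its
$\partial_u$-component is $X(u)$, and its linear part is its action on $E_0$.

If $X$ is a homogeneous quadratic vector field, this linear part vanishes. Let $q(X)$
be the quadratic part. Taking brackets with linear vector fields shows that $q$ is
$\mathfrak{gl}_m$-equivariant. The Euler field forces the $\partial_\xi$-component of
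$q(X)$ to be bilinear in $u$ and $\xi$. By the first fundamental theorem for
$\mathfrak{gl}_m$, this component is a combination of contractions, and all but one
of them involve $\operatorname{div}X$. So there is a constant $\lambda$ such that
\[
q(X)=X-\lambda\,\xi_i\,\partial_jX^i\,\partial_{\xi_j}
\qquad\text{whenever }\operatorname{div}X=0 .
\]

Let $x,y$ be the first two coordinates of $u$. The elements $X=y^2\partial_x$ and
$B=dx\wedge dy$ commute in $\mathfrak a$. Hence $q(X)$ commutes with the linear part
$x\partial_{\xi_y}-y\partial_{\xi_x}$ of $B$. Their bracket is
$(1-2\lambda)y^2\partial_{\xi_y}$, so $\lambda=\frac12$.

For divergence-free quadratic fields $X$ and $Y$, the cubic part of the action of
$[X,Y]$ is $[q(X),q(Y)]$. Write $J_X=(\partial_jX^i)$ and regard $\xi$ as a row
vector. The $\partial_\xi$-component of $[q(X),q(Y)]$ is
\[
-\lambda\,\xi J_{[X,Y]}+(\lambda^2-\lambda)\,\xi\,[J_X,J_Y].
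\]
Now take the divergence-free fields
\[
X_1=x^2\partial_y,\quad Y_1=y^2\partial_x,\quad
X_2=x^2\partial_x-2xy\partial_y,\quad Y_2=y^2\partial_y-2xy\partial_x .
\]
They satisfy $[X_2,Y_2]=6x^2y\partial_x-6xy^2\partial_y=3[X_1,Y_1]$. Since
$\lambda^2\ne\lambda$, it follows that $[J_{X_2},J_{Y_2}]=3[J_{X_1},J_{Y_1}]$. But the
right side is diagonal, while the $(1,2)$-entry of the left side is $-8x^2$.
\end{proof}

\subsection{Integration functors}

An {\bf integration functor} on a category of Lie $\infty$-algebroids is a functor
$\mathcal F$ to germs of local Lie $\infty$-groupoids along their units, together with
a natural isomorphism $\cT\mathcal F\cong\id$. No continuity in the morphisms is
assumed. The next proof is a finite-dimensional variant of the classical commutative
cochain problem.

\begin{thm}\label{thm:functor}
There is no integration functor on either of the following categories, where the
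morphisms are all maps of N-manifolds preserving $Q$:
\begin{enumerate}
\item Lie $2$-algebroids;
\item nilpotent Lie $3$-algebras.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\mathcal F$ exists. We use only pointed objects and morphisms, and
replace all maps by their Taylor series at the base points. By the Dold--Kan
decomposition, the tangent space of $\mathcal F(\cM)_l$ is naturally a sum of copies of
the fibres of $T_M,E_1,\dots,E_l$. By Proposition \ref{pro:tower}, these are the graded
pieces of the tangent space of $\cM$. In particular, $\mathcal F$ preserves products.

{\bf Step 1: integration of cochains.}
Let $\cW_k=T[1]\R[k]$, so that morphisms $\cM\to\cW_k$ are functions of degree $k$ on
$\cM$. We use $k=0,1$ in case (1), and $k=1,2$ in case (2).

Multiplication by $2$ on $\cW_k$ induces a map of $\mathcal F(\cW_k)_l$ with derivative
$2\cdot\id$. There are no resonances, so a unique formal chart tangent to the identity
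linearizes this map. We work in these charts. A power series commuting with
multiplication by $2$ is linear. So the faces, the degeneracies, and the images of
linear morphisms between products of the $\cW_k$ are all linear.

The space $\mathcal F(\cW_k)_k$ is a line. A function $\xi$ of degree $k$ on $\cM$
therefore gives a function $I(\xi)=\mathcal F(\xi)_k$ on $\mathcal F(\cM)_k$. The map
$I$ is natural in $\cM$, and it is linear by the preceding paragraph. For $k\ge1$,
$I(\xi)$ vanishes on degenerate simplices, because $\mathcal F(\cW_k)_{k-1}$ is a point.
Multiplication $\cW_j\times\cW_k\to\cW_{j+k}$ commutes with rescaling either factor, so
it induces bilinear maps.

{\bf Step 2: case (1).}
The anchor of $\cW_0$ is invertible, so the two vertices are linear coordinates on
$\mathcal F(\cW_0)_1$. For $f$ of degree zero vanishing at the base point, write
$f_0,f_1$ for its values at the vertices of an edge. By Step 1 there are universal
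constants $a,b,c$ with
\[
I(Qf)=c\,(f_1-f_0),\qquad I(f\xi)=(af_0+bf_1)\,I(\xi)\quad(\deg\xi=1).
\]
Here $c\ne0$, since $Q:\cW_0\to\cW_1$ is an isomorphism on $E_1$. Take $f$ and $\xi$ to
be the coordinates of $\cW_0\times\cW_1$. The identity $Q(f^2)=2f\,Qf$ gives
$a=b=\frac12$. The identity $(f^2)\xi=f(f\xi)$ gives $af_0^2+bf_1^2=(af_0+bf_1)^2$, so
$ab=0$. This is a contradiction.

{\bf Step 3: case (2).}
By Remark \ref{rm:linear}, the three edges $x=d_2$, $y=d_0$, $z=d_1$ are linear
coordinates on $\mathcal F(\cW_1)_2$. Let $\xi,\xi'$ have degree one. Then
$I(Q\xi)=c\,(x+y-z)$ in terms of the edge values of $I(\xi)$. Here $c\ne0$, since
$Q:\cW_1\to\cW_2$ is an isomorphism on $E_2$. Also, $I(\xi\xi')$ is a universal bilinear
form in the edge values of $I(\xi)$ and $I(\xi')$.

Let $\mathfrak n$ be a nilpotent Lie algebra. As $E_k=0$ for $k\ge2$,
$\mathcal F(\mathfrak n)$ is the nerve of a local Lie group. Its Lie algebra is
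$\mathfrak n$ \cite{Sev}, and $I$ provides a formal chart with values in $\mathfrak n$.
Apply $I$ to the equation $Q\xi=-\frac12[\xi,\xi]$. We find that the product $z$ of $x$
and $y$ satisfies
\begin{equation}\label{eq:quad}
z=x+y+c_1[x,y]+c_2[x,z]+c_3[z,y]
\end{equation}
for some constants $c_i$. This determines $z$ as a power series, and gives $z=x+y$ when
$x$ and $y$ are proportional. So lines are one-parameter subgroups, and $z$ is the
Baker--Campbell--Hausdorff series.

Put $t=\operatorname{ad}_x$ and compare the terms linear in $y$. With a sign depending on
conventions, \eqref{eq:quad} gives
\[
\frac{1+(c_1+c_3)t}{1-c_2t}\,y=\Bigl(1\pm\frac t2+\frac{t^2}{12}+0\cdot t^3+\cdots\Bigr)y .
\]
On the left, the coefficients of $t,t^2,t^3$ form a geometric progression. On the right
they do not. Any $\mathfrak n$ in which $\operatorname{ad}_x^3y$ is not identically zero
gives a contradiction.
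\end{proof}

\section{Examples}

\begin{example}[Split anchors]\label{ex:split}
Suppose that the anchor of an exact Courant algebroid has a section. Then its anchored
bundle is the linearization of $T^*M\times M$, and Proposition \ref{pro:graph} integrates
it to a Lie $2$-groupoid. In the smooth case this was shown in \cite{LBS}, see also
\cite{MT}. A section always exists over a smooth manifold or a Stein manifold. Thus
$E_\eta$ is holomorphically integrable over every Stein open set. Its underlying real
Courant algebroid, glued by the forms $\operatorname{Re}(\eta_{ij}\omega)$, is integrable
over all of $S\times C$.
\end{example}

\begin{example}[Kummer surfaces]
The anchor of $E_\eta$ never splits, but this alone does not prevent integration. Suppose
that $S$ has the diagonal property, with bundle $V$ and section $\sigma$. Glue the
manifolds $V\times T^*U_i\times C$ by the translations $\eta_{ij}\sigma$. Since $\sigma$
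vanishes on the diagonal, the result is a graph over $S\times C$. Its linearization is
$E_S$, and $(p,r)$ is a surjective submersion. So $E_\eta$ integrates to a holomorphic Lie
$2$-groupoid. By \cite{PSP}, this applies to every projective K3 surface containing two
disjoint smooth rational curves, for instance a projective Kummer surface.
\end{example}

\begin{example}[A Lie $2$-algebroid on a fourfold]
Every anchored bundle with surjective anchor comes from a Lie $2$-algebroid. Indeed, the
local models \eqref{eq:free} glue by the uniqueness in the proof of Proposition
\ref{pro:graph}. Apply this to $E_Y$, where $Y$ is the quadric threefold. By Lemmas
\ref{lem:bracket}, \ref{lem:slice}, \ref{lem:key} and \ref{lem:quadric}, the resulting
holomorphic Lie $2$-algebroid on $Y\times C$ has no integration. This counterexample does
not rely on O'Grady's construction.
\end{example}

\begin{thebibliography}{LRWZ}

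\bibitem[Ati]{Ati} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles},
Trans. Amer. Math. Soc. 85 (1957).

\bibitem[Bot]{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957).

\bibitem[CCT]{CCT} D. Calaque, A. C\u ald\u araru, J. Tu, \emph{On the Lie algebroid of a
derived self-intersection}, Adv. Math. 262 (2014).

\bibitem[CdH]{CdH} A. Cabrera, M. del Hoyo, \emph{Geometric differentiation of simplicial
manifolds}, arXiv:2602.09885.

\bibitem[CF]{CF} M. Crainic, R. L. Fernandes, \emph{Integrability of Lie brackets},
Ann. of Math. 157 (2003).

\bibitem[CMS]{CMS} A. Cabrera, I. M\u arcu\c t, M. A. Salazar, \emph{On local integration
of Lie brackets}, J. Reine Angew. Math. 760 (2020).

\bibitem[Get]{Get} E. Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras},
Ann. of Math. 170 (2009).

\bibitem[Gua]{Gua} M. Gualtieri, \emph{Generalized K\"ahler geometry},
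Comm. Math. Phys. 331 (2014).

\bibitem[Hen]{Hen} A. Henriques, \emph{Integrating $L_\infty$-algebras},
Compos. Math. 144 (2008).

\bibitem[Kap]{Kap} M. Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes},
Compos. Math. 115 (1999).

\bibitem[LB\v S]{LBS} D. Li-Bland, P. \v Severa, \emph{Integration of exact Courant
algebroids}, Electron. Res. Announc. Math. Sci. 19 (2012).

\bibitem[LRWZ]{LRWZ} D. Li, L. Ryvkin, A. Wessel, C. Zhu, \emph{Differentiating $L_\infty$
groupoids}, arXiv:2309.00901.

\bibitem[LS]{LS} M. Lehn, C. Sorger, \emph{La singularit\'e de O'Grady},
J. Algebraic Geom. 15 (2006).

\bibitem[LSX]{LSX} C. Laurent-Gengoux, M. Sti\'enon, P. Xu, \emph{Integration of
holomorphic Lie algebroids}, Math. Ann. 345 (2009).

\bibitem[LWX]{LWX} Z.-J. Liu, A. Weinstein, P. Xu, \emph{Manin triples for Lie
bialgebroids}, J. Differential Geom. 45 (1997).

\bibitem[MRS]{MRS} G. Mongardi, A. Rapagnetta, G. Sacc\`a, \emph{The Hodge diamond of
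O'Grady's six-dimensional example}, Compos. Math. 154 (2018).

\bibitem[MT]{MT} R. A. Mehta, X. Tang, \emph{From double Lie groupoids to local Lie
$2$-groupoids}, Bull. Braz. Math. Soc. 42 (2011).

\bibitem[OG]{OG} K. G. O'Grady, \emph{A new six-dimensional irreducible symplectic
variety}, J. Algebraic Geom. 12 (2003).

\bibitem[PSP]{PSP} P. Pragacz, V. Srinivas, V. Pati, \emph{Diagonal subschemes and vector
bundles}, Pure Appl. Math. Q. 4 (2008).

\bibitem[RNV]{RNV} D. Robert-Nicoud, B. Vallette, \emph{Higher Lie theory},
arXiv:2010.10485.

\bibitem[Roy]{Roy} D. Roytenberg, \emph{On the structure of graded symplectic
supermanifolds and Courant algebroids}, Contemp. Math. 315 (2002).

\bibitem[RW]{RW} C. L. Rogers, J. Wolfson, \emph{Lie's third theorem for Lie
$\infty$-algebras}, arXiv:2409.08957.

\bibitem[\v Sev]{Sev} P. \v Severa, \emph{$L_\infty$ algebras as $1$-jets of simplicial
manifolds (and a bit beyond)}, arXiv:math/0612349.

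\bibitem[\v S\v S]{SS} P. \v Severa, M. \v Sira\v n, \emph{Integration of differential
graded manifolds}, arXiv:1506.04898.

\bibitem[SZ]{SZ} Y. Sheng, C. Zhu, \emph{Higher extensions of Lie algebroids},
Commun. Contemp. Math. 19 (2017).

\end{thebibliography}

\end{document}
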